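\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\KP}{\mathit{K}}
\DeclareMathOperator{\val}{val}
\newcommand{\0}{\mathbf{0}'}
\newcommand{\m}{\mathbf{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Prefix complexity of initial segments\\ determines a $2$-random sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joseph Miller~\cite{Miller09} showed that $2$-randomness can be recognized from the prefix complexities of the initial segments of a sequence, and Bruno Bauwens~\cite{Bauwens} recovered the $\0$-randomness deficiency from the same numbers.

We prove that these numbers determine the sequence itself, up to a recoding that costs $O(1)$ bits at every length. For a $2$-random $\alpha$ and an arbitrary $\beta$, the equality $\KP(\alpha_1\ldots\alpha_n)=\KP(\beta_1\ldots\beta_n)+O(1)$ holds if and only if each of the two prefixes can be computed from a shortest program for the other one and $O(1)$ bits of advice. This gives a complete description of the $K$-degrees of $2$-random sequences.

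For Martin-L\"of random sequences we get a dichotomy: two such sequences with equal complexities either are related in this way, or together compute the halting problem. The second case does occur.

The proof goes through a statement about finite objects: a Martin-L\"of random oracle computes pairs of strings with equal prefix complexities and unbounded information distance if and only if it computes the halting problem.
\end{abstract}

\section*{Introduction}

How much does the function $n\mapsto\KP(\alpha_1\ldots\alpha_n)$, known up to an additive constant, tell us about a bit sequence~$\alpha$? By the Levin--Schnorr theorem it tells us whether $\alpha$ is Martin-L\"of random. Joseph Miller~\cite{Miller09} proved that it also tells us whether $\alpha$ is $2$-random; for plain complexity this had been shown by Miller~\cite{Miller04} and by Andr\'e Nies, Frank Stephan and Sebastiaan Terwijn~\cite{NST}. Bruno Bauwens~\cite{Bauwens} simplified these proofs and extracted a number from this function: the randomness deficiency of $\alpha$ relative to the halting problem $\0$ equals
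$$
\liminf_n\,[\,n+\KP(n)-\KP(\alpha_1\ldots\alpha_n)\,]+O(1).
$$

The general form of the question is studied under the name of $K$-degrees, introduced by Rod Downey, Denis Hirschfeldt and Geoffrey LaForte~\cite{DHL}. Two sequences are \emph{$K$-equivalent} if their prefixes of equal length have the same prefix complexity up to $O(1)$, and a \emph{$K$-degree} is an equivalence class. The degrees are ordered by the corresponding inequality. Miller and Liang Yu~\cite{MY} showed that the sequences above a random one inherit all its randomness properties of a certain kind, and Miller~\cite{Miller09} showed that only countably many sequences lie above a $2$-random one. Recently Lu Liu~\cite{Liu} proved that no degree is maximal, answering a question from~\cite{MN}; a survey of the current state of the subject can be found in~\cite{Wang}. These results leave a basic question open: \emph{which sequences belong to the degree of a given random sequence?}

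Before answering it, we fix notation and list the standard facts that we use (see~\cite{DH} for proofs).

\begin{itemize}
\item The Cantor space is denoted by $\Omega$, the uniform measure on it by $P$, and the set of infinite extensions of a string $x$ by $x\Omega$. A sequence is Martin-L\"of random if every non-negative lower semicomputable function on $\Omega$ with finite integral is finite on it. It is \emph{$2$-random} if this holds with oracle $\0$, and \emph{weakly $2$-random} if it belongs to no $\Pi^0_2$ set of measure zero. Each $2$-random sequence is weakly $2$-random, and each weakly $2$-random sequence is Martin-L\"of random.

\item We write $\m(x)=2^{-\KP(x)}$. The sum of all $\m(x)$ is at most $1$, and every non-negative lower semicomputable function on strings with finite sum is $O(\m)$. Oracles are indicated by superscripts.

\item Symmetry of information: $\KP(x,y)=\KP(x)+\KP(y\,|\,x,\KP(x))+O(1)$. The condition $(x,\KP(x))$ is equivalent to a shortest program for $x$.

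\item The \emph{distance} between two strings is
$$
E(x,y)=\KP(x,y)-\min(\KP(x),\KP(y)).
$$
Up to $O(1)$ it is the larger of $\KP(y\,|\,x,\KP(x))$ and $\KP(x\,|\,y,\KP(y))$, so it is a variant of the information distance of~\cite{BGLVZ}.
\end{itemize}

There is an obvious reason for two sequences to be $K$-equivalent: their prefixes may be at bounded distance, i.e., contain the same information. (Without the complexities in the conditions this relation is the $rK$-equivalence of~\cite{DHL}; see also~\cite{BL}.) Is it the only reason? For two strings the answer is of course no, since independent random strings of the same length have almost the same complexity with high probability. For infinite random sequences something was known at the level of oracles. It follows from~\cite{MY,KMS} that each of two $K$-equivalent random sequences is $K$-trivial relative to the other (we recall the argument in Lemma~\ref{lem:low}). But this does not say where in $\alpha$ the information about $\beta_1\ldots\beta_n$ is located: every computable permutation of the bits of $\alpha$ has this property. Yongge Wang~\cite{Wang} bounds the joint complexity of the two prefixes at certain lengths $n$, with a saving of about $\log n$ bits compared to $2n$.

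In Section~\ref{sec:sequences} we show that for $2$-random $\alpha$ the obvious reason is the only one:
\begin{multline*}
\KP(\alpha_1\ldots\alpha_n)=\KP(\beta_1\ldots\beta_n)+O(1)\\
\Longleftrightarrow\quad E(\alpha_1\ldots\alpha_n,\;\beta_1\ldots\beta_n)=O(1).
\end{multline*}
If $\alpha$ is only Martin-L\"of random, the implication from left to right can fail only when $\alpha$ and $\beta$ together compute $\0$.

The main step is in Section~\ref{sec:pairs} and has nothing to do with prefixes. We prove that a random oracle that produces pairs of strings of equal complexity at unbounded distance must compute $\0$. This is a dichotomy of the kind found by Leonid Levin~\cite{Levin} and Stephan~\cite{Stephan} for completions of arithmetic. In Section~\ref{sec:example} we construct $K$-equivalent Martin-L\"of random sequences whose prefixes are infinitely often at distance proportional to their length, so the exception is real.

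Our argument uses in an essential way that a priori probability can be moved from one length to another. We do not know whether there is a similar theorem for plain complexity. We also do not know whether the exceptional case occurs in the degree of Chaitin's halting probability.

Sections~\ref{sec:pairs} and~\ref{sec:example} do not depend on each other or on Section~\ref{sec:sequences}.

\section{Equal complexity and equal information}
\label{sec:sequences}

The subject of this section is the following description of $K$-degrees. In it, and in the rest of the section, $x$ and $y$ stand for $\alpha_1\ldots\alpha_n$ and $\beta_1\ldots\beta_n$, and the $O(1)$-terms may depend on $\alpha$ and $\beta$ but not on $n$.

\begin{theorem}\label{th:main}
Let $\alpha$ be $2$-random, or just weakly $2$-random. For every sequence $\beta$ the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $\KP(x)=\KP(y)+O(1)$ for all $n$;
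\item[\textup{(b)}] $\KP(y\,|\,x,\KP(x))=O(1)$ and $\KP(x\,|\,y,\KP(y))=O(1)$ for all $n$;
\item[\textup{(c)}] $\KP(x,z)=\KP(y,z)+O(1)$ for all $n$ and all strings $z$.
\end{itemize}
\end{theorem}

We begin with the easy implications, which need no randomness. To get (a) from (c), let $z$ be empty. If (b) holds, then, omitting $O(1)$-terms,
\begin{align*}
\KP(y,z)&\le\KP(x)+\KP(y,z\,|\,x,\KP(x))\\
&\le\KP(x)+\KP(z\,|\,x,\KP(x))=\KP(x,z),
\end{align*}
and the symmetric inequality gives (c).

The remaining implication is a consequence of a statement about all Martin-L\"of random sequences.

\begin{theorem}\label{th:dichotomy}
Let $\alpha$ be Martin-L\"of random and let $\beta$ be $K$-equivalent to $\alpha$. Then $E(x,y)=O(1)$, or the pair $(\alpha,\beta)$ computes $\0$.
\end{theorem}

We first need to know that $\beta$ adds no compression power to $\alpha$. This is a combination of known results.

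\begin{lemma}\label{lem:low}
If $\alpha$ is Martin-L\"of random and $\beta$ is $K$-equivalent to $\alpha$, then $\KP^\alpha(z)\le\KP^{\alpha,\beta}(z)+O(1)$ for all strings $z$.
\end{lemma}

\begin{proof}
We use three theorems.
\begin{itemize}
\item Miller and Yu~\cite{MY}: if $\KP(x)\le\KP(y)+O(1)$ for all $n$, then for every $\gamma$ such that the pair $(\alpha,\gamma)$ is Martin-L\"of random, so is the pair $(\beta,\gamma)$.
\item Kjos-Hanssen, Miller and Solomon~\cite{KMS}: if every $\alpha$-random sequence is $\beta$-random, then $\KP^\alpha(z)\le\KP^\beta(z)+O(1)$ for all $z$.
\item Nies and Hirschfeldt~\cite{Nies} (see also~\cite{BS}): $K$-trivial sequences are low for $K$. Relativized to $\alpha$, this says that if $\KP^\alpha(y)\le\KP^\alpha(n)+O(1)$ for all $n$, then $\KP^\alpha(z)\le\KP^{\alpha,\beta}(z)+O(1)$ for all $z$.
\end{itemize}
By the Levin--Schnorr theorem $\beta$ is also Martin-L\"of random. The first result, together with van Lambalgen's theorem, shows that the $\alpha$-random and the $\beta$-random sequences are the same. By the second one, $\KP^\alpha=\KP^\beta+O(1)$. Hence
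$$
\KP^\alpha(y)=\KP^\beta(y)+O(1)=\KP^\beta(n)+O(1)=\KP^\alpha(n)+O(1),
$$
and the third result applies.
\end{proof}

Theorem~\ref{th:dichotomy} now follows from Theorem~\ref{th:pairs} of the next section, applied to the pairs of prefixes of $\alpha$ and $\beta$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (a). Since (b) says that $E(x,y)=O(1)$, we only have to exclude the second case of Theorem~\ref{th:dichotomy}. In that case Lemma~\ref{lem:low} gives a constant $c$ such that $\alpha$ belongs to the set
$$
A_c=\{\omega\mid \KP^\omega(z)\le\KP^{\0}(z)+c\text{ for all }z\}.
$$
Chaitin's halting probability is Turing equivalent to $\0$, so it is not random relative to any $\omega\in A_c$. By van Lambalgen's theorem no such $\omega$ is $2$-random. In particular, $A_c$ has measure zero.

Moreover, $A_c$ is a $\Pi^0_2$ set. Indeed, $\omega\in A_c$ means the following: whenever a program $p$ outputs $z$ with a finite approximation to $\0$ as the oracle, either some oracle answer used by $p$ changes later, or $\KP^\omega(z)\le|p|+c$. Thus $A_c$ contains no weakly $2$-random sequence.
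\end{proof}

The complexities in the conditions of (b) cannot be omitted. Let $\gamma$ be a non-computable $K$-trivial sequence and let $\beta$ be the bitwise sum of $\alpha$ and $\gamma$. Since $\KP(\gamma_1\ldots\gamma_n\,|\,n,\KP(n))=O(1)$, the sequences $\alpha$ and $\beta$ are $K$-equivalent. If $\KP(y\,|\,x)$ were bounded, $\alpha$ would compute $\beta$ (see~\cite{DHL}) and hence $\gamma$. This is false for almost all $\alpha$.

Here are two applications. The first shows that $K$-equivalence of $2$-random sequences, though defined by comparing numbers, is preserved by interleaving.

\begin{corollary}
Let $\alpha$ and $\alpha'$ be $2$-random, and let $\beta$ and $\beta'$ be $K$-equivalent to $\alpha$ and $\alpha'$ respectively. Then $\alpha_1\alpha'_1\alpha_2\alpha'_2\ldots$ is $K$-equivalent to $\beta_1\beta'_1\beta_2\beta'_2\ldots$
\end{corollary}

\begin{proof}
Apply (c) twice, replacing one component of the pair at a time.
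\end{proof}

\begin{corollary}
Let $\alpha$ be $2$-random, let $\pi$ be a computable permutation of the positive integers, and let $r(n)$ be the number of $i\le n$ with $\pi(i)>n$. The sequence $\beta=\alpha_{\pi(1)}\alpha_{\pi(2)}\ldots$ is $K$-equivalent to $\alpha$ if and only if $r$ is bounded.
\end{corollary}

\begin{proof}
Each of $x$ and $y$ can be computed from the other and $r(n)$ more bits, which gives one direction. Conversely, (b) implies that $\KP^{\0}(y\,|\,x)<d$ for some $d$ and all $n$. For a fixed $n$, the sequences $\alpha$ that satisfy this inequality form a $\0$-effectively open set of measure at most $2^{d-r(n)}$. If $r$ is unbounded, no $2$-random sequence belongs to all these sets.
\end{proof}

\section{Pairs of equal complexity and the halting problem}
\label{sec:pairs}

In this section we prove the statement on which the previous one was based.

\begin{theorem}\label{th:pairs}
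Let $\alpha$ be Martin-L\"of random, and let $\beta$ be a sequence such that $\KP^\alpha(z)\le\KP^{\alpha,\beta}(z)+O(1)$ for all $z$. The pair $(\alpha,\beta)$ computes $\0$ if and only if it computes a sequence of pairs of strings $(x_1,y_1),(x_2,y_2),\ldots$ such that
$$
\KP(x_i)=\KP(y_i)+O(1)\qquad\text{and}\qquad\sup_i E(x_i,y_i)=\infty .
$$
\end{theorem}

For computable $\beta$ the assumption is trivially true, and we get the statement from the abstract. In particular, no probabilistic algorithm generates such a sequence of pairs with positive probability.

One direction is simple. The number of strings of complexity exactly $k$ is unbounded as a function of $k$, while only $O(2^d)$ strings lie within distance $d$ of a given one. So for every $d$ there are two strings of equal complexity at distance greater than $d$, and with oracle $\0$ we can find them.

The idea for the other direction is that the equality of two complexities is easy to destroy: we give a shorter description to one of the strings. To restore the equality, its partner must get a shorter description too. If the string is paired with many different partners by different oracles, this costs much more than we have spent. We first study this situation as a game (for games in complexity theory see~\cite{MMSV}), and then explain who makes the moves.

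\subsection{A game with weights}

The game is played by Bob and Alice, who move in turn. It has three parameters: positive integers $N$ and $R$, and a rational $\varepsilon\in(0,1]$. Each string $v$ has a rational \emph{weight} $w(v)$, initially zero. An \emph{edge} is a set of two different strings.

In one move Bob may increase finitely many weights, and then he may make a \emph{request}. A request consists of a positive rational \emph{mass} and $N$ pairwise disjoint edges. The \emph{load} of an edge is the total mass of all requests made so far that contain it. Bob has to obey three rules:
\begin{itemize}
\item the sum of all his increases is at most $1$;
\item the total mass of all requests is at most $1$;
\item the load of an edge $\{u,v\}$ never exceeds $\min(w(u),w(v))$.
\end{itemize}
Alice may also increase weights, and she may \emph{cancel} requests (this does not change the loads). A request that has been made and not cancelled is \emph{active}. A request is \emph{balanced} at some moment if, for each of its edges, the current weights of the two ends differ at most by the factor $R$.

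\begin{lemma}\label{lem:game}
Given $R$ and $\varepsilon$, one can compute $N$ and a computable strategy for Alice that guarantees the following:
\begin{itemize}
\item[\textup{(i)}] the sum of all her increases is at most $\varepsilon$;
\item[\textup{(ii)}] after each of her moves the total mass of active requests is at most $\varepsilon$;
\item[\textup{(iii)}] the requests that are balanced at some moment after their cancellation have total mass at most $\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Let
$$
S=2/\varepsilon,\qquad Q=2R(S+1)/\varepsilon,\qquad T=2Q/\varepsilon,\qquad N=\lceil 2T/\varepsilon\rceil .
$$
We say that an active request \emph{leans on} $v$ if it contains an edge $\{u,v\}$ with $w(u)\le w(v)$. This edge is unique, because the edges of a request are disjoint. Note that $w(v)>0$ in this case, by Bob's third rule.

Alice looks for a string $v$ such that the requests leaning on $v$ have total mass $M\ge Tw(v)>0$. If there is one, she performs the following \emph{action}:
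\begin{itemize}
\item she cancels all requests that lean on $v$;
\item she multiplies $w(v)$ by $Q$;
\item for each of these requests, with mass $\mu$ and edge $\{u,v\}$, she adds $\mu/S$ to $w(u)$. We say that the request is \emph{charged to} $u$.
\end{itemize}
She repeats this as long as possible. Each action cancels at least one request, so her move is finite.

(i) An action increases the sum of the weights by at most
$$
Qw(v)+M/S\le M(Q/T+1/S)=\varepsilon M.
$$
No request is cancelled twice, so the values of $M$ add up to at most $1$. This proves (i), and shows that the sum of all weights never exceeds $2$.

(ii) Every active request leans on at least $N$ different strings, one for each edge. After Alice's move the mass leaning on any $v$ is at most $Tw(v)$. Summing over $v$, we see that the active mass is at most $2T/N\le\varepsilon$.

(iii) Let $w_\infty(u)$ be the limit weight of $u$, and let $\xi(u)=Rw_\infty(u)/Q$. Consider a request that is charged to $u$ in an action at $v$, and let $w_0$ be the weight of $u$ just before this action. After the action the weight of $v$ is at least $Qw_0$. If the request is balanced at some later moment, then $w_\infty(u)\ge Qw_0/R$, i.e., $w_0\le\xi(u)$.

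So it is enough to bound the mass charged to $u$ by the actions that start when $w(u)\le\xi(u)$. Take any such action. The mass charged to $u$ before it is at most $S\xi(u)$, since each unit of that mass has added $1/S$ to $w(u)$. The mass charged to $u$ by the action itself is bounded by the load of a single edge $\{u,v\}$, hence by $\xi(u)$. Therefore all such actions together charge at most $(S+1)\xi(u)$ to $u$. The sum of these bounds over all $u$ is at most $2(S+1)R/Q=\varepsilon$.
\end{proof}

\subsection{Where the requests come from}

For every $k\ge2$ we run a copy of the game with $R=k$ and $\varepsilon=k^{-5}$. The value $N=N_k$ and the moves of Alice are given by Lemma~\ref{lem:game}. We now describe the moves of Bob. They use no oracle: in a sense, Bob collects the pairs proposed by all oracles at once.

A \emph{ticket} for game $k$ is a triple $z=(k,L,i)$, where $L$ is a non-empty finite list of pairs of strings and $i$ is a natural number. If $L$ has length $j$, the \emph{value} of the ticket is $\val(z)=2^{-j}$. The set
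$$
U_z=\{\omega\mid \m^\omega(z)>k^{-3}\val(z)\}
$$
is effectively open uniformly in $z$, so we can enumerate it as a union of disjoint intervals $u\Omega$. For each of these intervals the pair $(u,z)$ is called a \emph{claim}, and its mass is defined as $k^{-3}\val(z)2^{-|u|}$. The total mass of all claims for game $k$ is
$$
\sum_z k^{-3}\val(z)P(U_z)\le\int\sum_z\m^\omega(z)\,dP(\omega)\le1 .
$$

Bob does two things in parallel.
\begin{itemize}
\item He approximates $\m$ from below and adds the increments to the weights. Thus his total contribution to $w(v)$ converges to $\m(v)$.
\item He enumerates the claims for game $k$, at most one per move. When a claim of mass $\mu$ appears, he looks in its list $L$ for $N_k$ pairwise disjoint edges whose loads can be increased by $\mu$ without violating the third rule. If he finds them, he makes a request of mass $\mu$ with these edges, and the claim is \emph{accepted}. Otherwise it is \emph{rejected}. We identify an accepted claim with its request.
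\end{itemize}
Bob obeys the rules, and the whole play is computable uniformly in $k$.

Let $a_k(v)$ be the total contribution of Alice to $w(v)$ in game $k$. The function $v\mapsto\sum_k k\,a_k(v)$ is lower semicomputable and has finite sum by (i), so it is $O(\m)$. Hence $a_k\le\m$ for all sufficiently large $k$. For these $k$ the limit weights satisfy
\begin{equation}\label{eq:weights}
\m(v)\le w_\infty(v)\le2\m(v)\qquad\text{for all }v.
\end{equation}

\subsection{Getting the true pairs accepted}

From now on $\alpha$ and $\beta$ are as in Theorem~\ref{th:pairs}, and $(x_i,y_i)$ is an $(\alpha,\beta)$-computable sequence of pairs such that $|\KP(x_i)-\KP(y_i)|\le c$ and $E(x_i,y_i)$ is unbounded. Let $L_j$ be the list of the first $j$ pairs.

For each $k$ consider the following procedure with oracle $(\alpha,\beta)$. It starts with $j=1$ and repeats three steps.
\begin{itemize}
\item \emph{Submit} the ticket $z=(k,L_j,i)$, where $i$ is the number of tickets that the procedure has submitted before.
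\item Simulate game $k$ from the beginning until a claim $(u,z)$ appears in which $u$ is a prefix of $\alpha$. (There is at most one such claim.)
\item If this claim is rejected, increase $j$ by one. If it is accepted, we call the ticket accepted too, and stop if the accepted tickets now have total value at least $1$.
\end{itemize}
The values are decreased after each rejection to keep the waste finite. This device is familiar from the decanter proofs of~\cite{Nies}.

\begin{lemma}\label{lem:stops}
The procedure stops for all sufficiently large $k$.
\end{lemma}

\begin{proof}
First we check that the waiting in the second step ends. For a given $k$ the accepted tickets have total value at most $3/2$. For each $j$ at most one submitted ticket is not accepted. So all submitted tickets have total value at most $5/2$. Assign the number $k^{-2}\val(z)$ to each submitted ticket $z$, for all $k$ together, and zero to all other objects. This function is $(\alpha,\beta)$-lower semicomputable and has finite sum. By our assumption on $\beta$,
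$$
k^{-2}\val(z)\le O(\m^{\alpha,\beta}(z))\le O(\m^\alpha(z)),
$$
with constants that do not depend on $k$. Hence for large $k$ we have $\alpha\in U_z$ for every submitted ticket $z$, and the awaited claim appears.

Fix such a $k$, and assume that the procedure never stops. Fewer than $2^j$ tickets can then be accepted for each $j$, so for every $j$ some claim with the list $L_j$ is rejected. We show that this is impossible.

Let $\ell(x,y)$ be the limit load of the edge $\{x,y\}$ in game $k$. This function is lower semicomputable and its sum is at most $2N_k$. So $\ell(x,y)\le C\,\m(x,y)$ for some $C$ depending on $k$. On the other hand,
$$
\m(x_i,y_i)\le2^{\,c-E(x_i,y_i)}\min(\m(x_i),\m(y_i)).
$$
As the distances are unbounded, there are infinitely many different pairs $(x_i,y_i)$ with $x_i\ne y_i$ and
$$
\ell(x_i,y_i)\le\tfrac14\min(\m(x_i),\m(y_i)).
$$
A string can occur in only finitely many different pairs of our sequence, since the complexity of its partners is bounded. So we can choose $N_k$ pairwise disjoint pairs with this property.

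Let $j$ be large. Then $L_j$ contains the chosen pairs. The mass of a claim with the list $L_j$ is at most $2^{-j}$, which is less than $\m(v)/4$ for each of the $2N_k$ chosen strings $v$. Finally, all claims with the list $L_j$ appear after the moment when the weights of the chosen strings exceed $\m(v)/2$, because only finitely many claims appear before that moment. So the chosen edges have room for the mass of any such claim, and it is accepted. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pairs}}

For large $k$, let $s(k)$ be the number of moves in game $k$ after which all claims used by the procedure have appeared. By Lemma~\ref{lem:stops} this number can be computed with oracle $(\alpha,\beta)$. We show that it exceeds the time needed to enumerate $k$ into $\0$, for almost all $k\in\0$. The way to do this is standard, see, e.g.,~\cite{FN}: when $k$ is enumerated, we put into a test whatever is active at that moment.

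Let $\mathcal{S}_k$ consist of the following accepted claims of game $k$:
\begin{itemize}
\item those that are balanced at some moment after their cancellation;
\item if $k$ is enumerated into $\0$ at step $s$, those that are active after the $s$th move of Alice.
\end{itemize}
The sets $\mathcal S_k$ are uniformly enumerable. By (ii) and (iii) the total mass of $\mathcal S_k$ is at most $2k^{-5}$. Define
$$
t_k(\omega)=\sum\{\val(z)\mid(u,z)\in\mathcal S_k\text{ and $u$ is a prefix of }\omega\}.
$$
By the definition of mass, $\int t_k\,dP\le k^3\cdot2k^{-5}=2k^{-2}$. So $\sum_k t_k$ is lower semicomputable and has finite integral. Since $\alpha$ is random, $t_k(\alpha)<1$ for almost all $k$.

Now let $k$ be so large that the procedure stops, \eqref{eq:weights} holds, and $k>2^{c+1}$. Suppose that $k$ is enumerated into $\0$ at some step $s\ge s(k)$. Consider an accepted claim used by the procedure. Its edges are among the pairs $\{x_i,y_i\}$. By~\eqref{eq:weights} the limit weights of the ends of such an edge differ at most by the factor $2^{c+1}<k$, so the claim is balanced at all sufficiently late moments. Thus it belongs to $\mathcal S_k$ both if it is active after the $s$th move and if it has been cancelled by then. The values of these claims add up to at least $1$, and therefore $t_k(\alpha)\ge1$.

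This happens for only finitely many $k$. So, for almost all $k$, we can find out whether $k\in\0$ by making $s(k)$ steps of the enumeration. This completes the proof of Theorem~\ref{th:pairs}, and with it the proofs of Theorems~\ref{th:dichotomy} and~\ref{th:main}.\qed

\section{Martin-L\"of randomness is not enough}
\label{sec:example}

It remains to show that the second case of Theorem~\ref{th:dichotomy} cannot be dropped.

\begin{theorem}\label{th:example}
There exist $\0$-computable Martin-L\"of random sequences $\alpha$ and $\beta$ that are $K$-equivalent and satisfy
$$
\KP(\beta_1\ldots\beta_n\,|\,\alpha_1\ldots\alpha_n)\ge n/12
$$
for infinitely many $n$.
\end{theorem}

For these $n$ the distance between the prefixes is at least $n/12-O(\log n)$, since $\KP(\alpha_1\ldots\alpha_n)$ can be specified with $O(\log n)$ bits.

We search for $\alpha$ and $\beta$ block by block, with backtracking, as in the proof of the Ku\v{c}era--G\'acs theorem (see~\cite{DH}). Complexity changes slowly along a string, so many different blocks have almost the same graph of complexity. We put one of them in $\alpha$ and another one in $\beta$. Only one pair is tried at a time, and this is why the two complexities can be kept equal at a small cost.

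\subsection{The search}

Fix an integer $h\ge1$ such that appending a bit to a string changes its complexity by at most $h$. We use a computable integer approximation $\KP_s$ that decreases to $\KP$ and has the same property. To get it, take the usual approximation $\KP'_s$ (finite on a finite non-empty set of strings) and let $\KP_s(x)$ be the minimum of $\KP'_s(z)+h\cdot\mathrm{dist}(x,z)$ over all $z$, where $\mathrm{dist}$ is the distance in the binary tree. Let $\m_s=2^{-\KP_s}$.

Choose $g$ so large that $(2hg+1)^{2/g}\le2^{1/8}$. The $i$th block ($i\ge1$) will have length $l_i=2^il_0$, where $l_0$ is a multiple of $8g$ so large that $\sum_{i\ge1}5\cdot2^{-l_i/4}<1/2$. Let $n_i=l_1+\ldots+l_i$ and $n_0=0$. Fix an effectively open set $U$ of measure at most $1/2$ that contains all non-random sequences.

Consider strings $a,b$ of length $n_{i-1}$, and write $l=l_i$. A \emph{block} is a string $p$ of length $l$, and $p'$ denotes its first half.
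\begin{itemize}
\item The \emph{profile} of $p$ at step $s$ is the list of the numbers $\KP_s(a\bar p)$ and $\KP_s(b\bar p)$ for all prefixes $\bar p$ of $p$ whose length is divisible by $g$. For given $a,b,s$ there are at most $(2hg+1)^{2l/g}\le2^{l/8}$ different profiles.
\item A pair $(x,y)$ of strings of length $n_{i-1}+l/2$ is \emph{spoiled} from the moment when we discover that $\KP(y\,|\,x)<l/8$. Each $x$ is the first component of fewer than $2^{l/8}$ spoiled pairs.
\end{itemize}

The search is a recursive procedure. The \emph{call} for $(a,b)$ starts with all blocks unused and works in \emph{rounds}. At the beginning of a round it looks for two different unused blocks $p$ and $q$ that currently have the same profile and are such that neither $(ap',bq')$ nor $(aq',bp')$ is spoiled. If there are none, the call \emph{fails}. Otherwise it marks $p$ and $q$ as used and makes the call for $(ap,bq)$. When that call ends, it makes the call for $(aq,bp)$. When this one ends too, the round is over.

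The call for $(ap,bq)$ ends, together with all calls below it, as soon as one of the following happens: it fails; we discover that $ap\Omega\subseteq U$; or $(ap',bq')$ is spoiled. At each step we check these conditions for all running calls, and then let the deepest remaining call perform one operation. We start with the call for the pair of empty strings.

By induction on the length, each string is the first component of at most one call, and also the second component of at most one call.

\subsection{The search converges}

In the call for $(a,b)$, we say that a block $p$ is \emph{lost} if a call $(ap,bq)$ ends because its pair is spoiled, or if $p$ is still unused when the call for $(a,b)$ fails. Let us count the lost blocks.

At most $2^{l/2}\cdot2^{l/8}$ relevant pairs are ever spoiled. Each of them can end calls in only one round, since it is avoided afterwards. So at most $2\cdot2^{5l/8}$ blocks are lost in the first way.

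Now suppose that the call fails. Fix a profile, and let $H$ be the set of first halves of the unused blocks that have this profile. For any two different $p',q'\in H$ one of the pairs $(ap',bq')$ and $(aq',bp')$ is spoiled. Hence $|H|(|H|-1)/2\le|H|\,2^{l/8}$, and $|H|\le3\cdot2^{l/8}$. So at most $2^{l/8}\cdot3\cdot2^{l/8}\cdot2^{l/2}=3\cdot2^{3l/4}$ blocks are lost in the second way.

Altogether, the fraction of lost blocks is at most $5\cdot2^{-l/4}$. Let $W$ be the union of the intervals $ap\Omega$ over all calls $(a,b)$ and all their lost blocks $p$. Then $P(W)<1/2$ by the choice of $l_0$.

Induction on time shows that if the call for $(a,b)$ fails, then $a\Omega\subseteq U\cup W$. Indeed, each block $p$ is lost, or has $ap\Omega\subseteq U$, or has a call $(ap,bq)$ that failed earlier. Since $P(U\cup W)<1$, the initial call never fails.

A call that never ends has only finitely many rounds, so its last subcall never ends either. We get an infinite chain of calls that never end, and their arguments are prefixes of two $\0$-computable sequences $\alpha$ and $\beta$. No interval around $\alpha$ is contained in $U$, so $\alpha$ is random. In the middle of the $i$th block, at length $n=n_{i-1}+l_i/2<3l_i/2$, the pair of prefixes is never spoiled. Therefore
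$$
\KP(\beta_1\ldots\beta_n\,|\,\alpha_1\ldots\alpha_n)\ge l_i/8\ge n/12 .
$$

\subsection{The complexities are equal}

Say that a pair $(x,y)$ of non-empty strings of the same length is \emph{current} at step $s$ if $x$ and $y$ are prefixes of the first and the second argument of a call running at that step. Let $f(x)$ be the supremum of $\m_s(y)$ over all $s$ and $y$ such that $(x,y)$ is current at step $s$, and let $f(x)=0$ if there are none. The function $f$ is lower semicomputable, and
$$
f(\alpha_1\ldots\alpha_n)\ge\m(\beta_1\ldots\beta_n).
$$
We claim that $\sum_xf(x)$ is finite.

Suppose that $f(x)>0$. Write $x=a\bar p$, where $|a|=n_{i-1}$ and $0<|\bar p|\le l_i$. There is a unique call of the form $(a,b)$; let $\tilde x=b\bar p$. The map $x\mapsto\tilde x$ is injective, because $b$ determines this call as well.

Let $(x,y)=(a\bar p,b\bar q)$ be current at step $s$ because of a call $(ap,bq)$, made in a round that began at step $s_0$. At step $s_0$ the blocks $p$ and $q$ had the same profile, so $\KP_{s_0}(b\bar q)$ and $\KP_{s_0}(b\bar p)$ differ by at most $2hg$. Hence
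$$
\m_s(y)\le2^{2hg}\,\m(\tilde x)+\bigl(\m_s(y)-\m_{s_0}(y)\bigr).
$$
The first terms, summed over all $x$, give at most $2^{2hg}$. The second term is bounded by the growth of the approximation to $\m(y)$ during the round. For a fixed $i$ different rounds do not overlap in time, and each round contains at most two calls. So, when we sum over all $x$ and all calls, each increment of the approximation to $\m$ is counted at most twice. Thus $\sum_xf(x)\le2^{2hg}+2$.

It follows that $f=O(\m)$, and so $\KP(\alpha_1\ldots\alpha_n)\le\KP(\beta_1\ldots\beta_n)+O(1)$. The reverse inequality is obtained by exchanging the roles of the two components, using the part of the profile that concerns $a$. Hence $\beta$ is $K$-equivalent to $\alpha$, and it is random by the Levin--Schnorr theorem. Theorem~\ref{th:example} follows.\qed

\end{document}
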